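\documentclass[a4paper,reqno,oneside,12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\begin{document}

\title[Strong $\delta$-interactions on curves with cusps]{Quantization rule and oscillating effective operator for strong $\delta$-interactions on curves with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $H_\alpha$ be the Schr\"odinger operator in $\RR^2$ with an attractive $\delta$-potential of strength $\alpha$ on a closed curve having a cusp of order $p>1$, not necessarily symmetric. For large $\alpha$ we describe its spectrum up to and including the threshold $-\alpha^2/4$. The number of eigenvalues created by the cusp is of order $\alpha^{1-1/p}$, and they obey a uniform quantization rule with an explicit reflection phase at the tip. At the threshold, in contrast to the case of smooth curves, there is no strong coupling limit. Instead, $H_\alpha+\alpha^2/4$ is approximated in the norm resolvent sense by the operator $-\mathrm{d}^2/\mathrm{d}s^2-\gamma^2/4$ on the curve, $\gamma$ being the curvature, with a point interaction at the tip of strength
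\[
c_p\,(\log\alpha)^{1-\frac1p}\,(\alpha_k-\alpha).
\]
Here $c_p>0$ is explicit and $\alpha_k$ runs through a sequence of resonant couplings given by the quantization rule. Thus the cusp acts as a Dirichlet point for most $\alpha$, while every $\delta$-coupling occurs as a limit point.
\end{abstract}

\section{\bf Introduction}

A quantum particle attracted by a planar curve or graph $\Gamma$ is commonly modeled by the operator $H_\alpha=-\Delta-\alpha\delta(\cdot-\Gamma)$, $\alpha>0$, which is defined in $L^2(\RR^2)$ by the form
\[
H_\alpha[u]=\iint_{\RR^2}|\nabla u|^2\dd x\dd y-\alpha\int_\Gamma |u|^2\dd s,\qquad u\in H^1(\RR^2),
\]
see \cite{BEKS}. For the compact curves considered below the essential spectrum is $[0,+\infty)$, and we write $E_n(H_\alpha)$ for the $n$th eigenvalue. As stressed in the review \cite{leaky}, this model has no free parameters at the vertices, unlike a quantum graph. One of the main questions about it is therefore which operator on $\Gamma$, and in particular which vertex conditions, it produces for $\alpha\to+\infty$.

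For a smooth loop with curvature $\gamma$, Exner and Yoshitomi \cite{EY} proved that
\begin{equation}\label{EY}
E_n(H_\alpha)=-\tfrac14\alpha^2+E_n\big(-\tfrac{\mathrm{d}^2}{\mathrm{d}s^2}-\tfrac14\gamma^2\big)+o(1).
\end{equation}
Free ends lead to Dirichlet conditions \cite{EP}. Benhellal, K\"orner and Pankrashkin \cite{BKP} recently showed that the same holds for non-resonant corners, once a fixed number of low eigenvalues is discarded. Cusps, which are excluded by the standing assumptions of \cite{leaky}, were first considered by Flamencourt and Pankrashkin \cite{FP}. For the cusp $|y|=x^p$ and \emph{fixed} $n$ they obtained
\begin{equation}\label{FP}
E_n(H_\alpha)=-\alpha^2+\big(2^{\frac{2}{p+2}}\mathcal{E}_n+o(1)\big)\,\alpha^{\frac{6}{p+2}},
\end{equation}
where $\mathcal E_n$ are the Dirichlet eigenvalues of $-\mathrm{d}^2/\mathrm{d}x^2+x^p$ on the half-line. Hence an unbounded number of eigenvalues lie below the threshold $-\frac14\alpha^2$, and no result for fixed $n$ can reach the energies at which an operator on $\Gamma$ should appear. To our knowledge, neither these eigenvalues nor the analog of \eqref{EY} have been described. The present paper does both.

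Let $\Gamma$ be a Jordan curve of length $\ell$, which is $C^4$-smooth except at the origin. We assume that, for some $\varepsilon_0>0$, $a>0$ and $p>1$,
\begin{equation}\label{cusp}
\begin{gathered}
\Gamma\cap(-\varepsilon_0,\varepsilon_0)^2=\big\{(x,g_\pm(x)):\,0\le x<\varepsilon_0\big\},\\
g_\pm^{(j)}(x)=\cO(x^{p-j})\text{ for }0\le j\le3,\\
g'(x)\sim ap\,x^{p-1}\text{ as }x\to0^+,\quad\text{where } g:=\tfrac12(g_+-g_-).
\end{gathered}
\end{equation}
We decrease $\varepsilon_0$ so that $g'(x)/x^{p-1}$ is bounded away from zero. This class contains the curves of \cite{FP}, the ordinary cusps of analytic curves ($p=\frac32$), and the cusps formed by two smooth arcs with different curvatures ($p=2$).

For $r\ge0$ let $m(r)\in(\frac12,1]$ be the solution of $2m=1+e^{-2mr}$, so that $-m(r)^2$ is the lowest eigenvalue for two unit $\delta$-wells on the line at distance $2r$. For $E\le-\frac14\alpha^2$ and $0<\kappa\le1$ put
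\begin{align*}
S_\alpha(E)&:=\int_0^{\varepsilon_0}\big(\alpha^2m(\alpha g(x))^2+E\big)_+^{1/2}\dd x,\\
\vartheta(\kappa)&:=\frac12\arccos\kappa+\frac1\pi\int_0^{\operatorname{arcosh}(1/\kappa)}\frac{2t}{\sinh 2t}\dd t .
\end{align*}
The function $\vartheta$ is decreasing, with values in $[0,\frac{3\pi}8)$. Our first result covers the range of indices complementary to \eqref{FP}.

\begin{theorem}\label{thm1}
There is $C_0>0$ such that the eigenvalues $E_n=E_n(H_\alpha)$ lying below $-\frac14\alpha^2-C_0$ satisfy
\[
S_\alpha(E_n)+\vartheta\Big(\frac{\sqrt{-E_n}}{\alpha}\Big)=\pi\Big(n-\frac14\Big)+o(1)
\]
uniformly as $\min\{n,\alpha\}\to+\infty$.
\end{theorem}

To describe the threshold, parametrize $\Gamma$ by the arc length $s\in[0,\ell]$ starting at the cusp. For $\beta\in\RR$ let $P_\beta$ be the operator $f\mapsto-f''-\frac14\gamma^2f$ in $L^2(0,\ell)$ with the $\delta$-coupling
\[
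f(0)=f(\ell),\qquad f'(0)-f'(\ell)=\beta f(0),
\]
and let $P_\infty$ correspond to $f(0)=f(\ell)=0$. (For $p\le\frac32$ the function $\gamma^2$ need not be integrable, and the derivatives at the ends are regularized as in Subsection~\ref{ssP}.) Let $(s,t)$ be the tubular coordinates on a neighborhood $\{|t|<t_0(s)\}$ of $\Gamma\setminus\{0\}$ in which $|t\gamma|\le\frac12$. Define $U_\alpha:L^2(0,\ell)\to L^2(\RR^2)$ by
\[
(U_\alpha f)(s,t)=c_\alpha(s)\,f(s)\,\big(1-t\gamma(s)\big)^{-1/2}e^{-\alpha|t|/2}
\]
in this neighborhood and by zero elsewhere, where $c_\alpha(s)>0$ makes $U_\alpha$ isometric. Finally, set
\begin{gather*}
\Theta(\alpha):=S_\alpha(-\tfrac14\alpha^2)+\vartheta(\tfrac12)+\tfrac\pi4,\qquad
I_p:=\int_0^\infty\sqrt{m(t^p)^2-\tfrac14}\dd t,\\
\Lambda(\alpha):=\frac{2(p-1)I_p}{\pi}\Big(\frac{2(p-1)}p\log\alpha\Big)^{1-\frac1p},
\end{gather*}
and let $k(\alpha)$ be the integer with $-\frac\pi2\le\Theta(\alpha)-\pi k(\alpha)<\frac\pi2$. One has $\Theta(\alpha)\sim a^{-1/p}I_p\,\alpha^{1-1/p}$. Our main result is the following.

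\begin{theorem}\label{thm2}
There is a sequence $\alpha_k\to+\infty$ with $\Theta(\alpha_k)=\pi k+o(1)$ such that, with
\[
\beta(\alpha):=\Lambda(\alpha)\,(\alpha_{k(\alpha)}-\alpha),
\]
one has, as $\alpha\to+\infty$,
\begin{equation}\label{nrc}
\Big\|\big(H_\alpha+\tfrac14\alpha^2-i\big)^{-1}-U_\alpha\big(P_{\beta(\alpha)}-i\big)^{-1}U_\alpha^*\Big\|\to0 .
\end{equation}
Moreover, $E_{k(\alpha)-1}(H_\alpha)+\frac14\alpha^2\to-\infty$, and for each fixed $n\ge2$
\begin{equation}\label{eig}
E_{k(\alpha)-1+n}(H_\alpha)=-\tfrac14\alpha^2+E_n(P_{\beta(\alpha)})+o(1).
\end{equation}
For $n=1$, \eqref{eig} holds along any sequence on which $\beta(\alpha)$ is bounded below.
\end{theorem}

Since $\Lambda(\alpha)\to+\infty$ and $\alpha_{k+1}-\alpha_k$ is of order $\alpha_k^{1/p}$, we obtain at once:

\begin{corol}
The family $H_\alpha+\frac14\alpha^2$ has no limit in the sense of \eqref{nrc}. Its limit points are exactly the operators $P_\beta$, $\beta\in\RR\cup\{\infty\}$. It converges to $P_\infty$ along the union of the intervals $[\alpha_k+1,\alpha_{k+1}-1]$, which has density one, and on the $k$th interval
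\[
E_{k+n}(H_\alpha)=-\tfrac14\alpha^2+E_n(P_\infty)+o(1)\quad\text{for each fixed }n\ge1.
\]
\end{corol}

\begin{rem}
For the cusp $|y|=x^p$ the resonant couplings satisfy
\[
I_p\,\alpha_k^{1-\frac1p}=\pi\big(k-\tfrac14\big)-\vartheta(\tfrac12)+o(1),\qquad\vartheta(\tfrac12)\approx0.83 .
\]
For $p=2$ one has $\beta(\alpha)=\frac2\pi I_2\sqrt{\log\alpha}\,(\alpha_k-\alpha)$. At $\alpha=\alpha_k$ the effective operator is then the periodic one from \eqref{EY}, as if the cusp were absent. Note that the quantization rule locates $\alpha_k$ only up to a vanishing fraction of $\alpha_{k+1}-\alpha_k$; the exact definition is \eqref{defak} below. We do not estimate the rates of convergence. Curves with several cusps are treated in Subsection~\ref{ssmany}.
\end{rem}

\begin{rem}
For thin Dirichlet networks, non-trivial vertex couplings come from threshold resonances and require specially tuned junctions \cite{ACF,CE,Gr}. Here the geometry is fixed, and every cusp \eqref{cusp} passes through a resonance infinitely often. The mechanism is akin to the oscillation of the scattering length of a deep well, which is familiar in atomic physics \cite{GF}. Eigenvalues that repeatedly fall to $-\infty$ were found in \cite{NPT} in a different setting, namely for a Robin Laplacian with a fixed coupling and a cusp blunted on a shrinking scale.
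\end{rem}

As in \cite{DR,FP}, we localize near the cusp and project onto the lowest transverse mode. The min-max principle alone is too coarse for our purposes, so we work with solutions, and use comparison operators only to enumerate the eigenvalues. Section~\ref{sec2} treats the model problems. One of them is a $\delta$-interaction on a half-line, which gives the phase $\vartheta$; the Wiener--Hopf computation used there follows \cite{Kw,KKM}. In Section~\ref{sec3} we reduce the equation near the cusp to a perturbed ordinary differential equation, which is analyzed in Section~\ref{sec4} uniformly in the energy. Theorem~\ref{thm1} is proved in Section~\ref{sec5}. In Section~\ref{sec6} a compactness argument shows that all limit points are of the form $P_\beta$, and $\beta(\alpha)$ is found from the speed at which the eigenvalues move with $\alpha$.

\section{\bf Preliminaries}\label{sec2}

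We put $Q=Q_\alpha:=H_\alpha+\frac14\alpha^2$. Its bilinear and quadratic forms are written $Q[u,v]$ and $Q[u]$, and its $n$th min-max value is $\lambda_n=\lambda_n(\alpha)$. We also use
\[
\dot Q[u]:=\partial_\alpha Q_\alpha[u]=\frac\alpha2\|u\|^2-\int_\Gamma u^2\dd s.
\]
Functions are real unless stated otherwise. Asymptotic statements are proved along arbitrary sequences $\alpha\to+\infty$, and we pass to subsequences without changing the notation. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$.

\subsection{The operators $P_\beta$}\label{ssP}

Let $P$ be the maximal operator $f\mapsto-f''-\frac14\gamma^2f$ in $L^2(0,\ell)$. As $\gamma^2=\cO(s^{2p-4})$, the function $s\gamma^2$ is integrable at $0$. So the equation $\varphi''+\frac14\gamma^2\varphi=0$ has solutions $\varphi_0\sim1$ and $\varphi_1\sim s$ there. By variation of constants, for $f\in\cD(P)$ the limits $f(0)$ and $\lim_{s\to0}(\varphi_0f'-\varphi_0'f)$ exist. We fix $\varphi_0$ and denote the second limit by $f'(0)$. For $p>\frac32$ we choose $\varphi_0'(0)=0$, which gives the usual derivative. The end $s=\ell$ is treated in the same way. These boundary values satisfy the usual Green formula, and $P_\infty$ is the Friedrichs extension.

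The following facts are then standard consequences of Krein's resolvent formula \cite[Chapters 2, 5, 6]{BHS}. Put $e_\infty:=E_1(P_\infty)$.
\begin{itemize}
\item[(P1)] The $P_\beta$ are exactly the self-adjoint restrictions of $P$ on whose domain $f(0)=f(\ell)$. They are semibounded, with compact resolvents, and $\beta\mapsto(P_\beta-i)^{-1}$ is continuous and injective on the circle $\RR\cup\{\infty\}$.
\item[(P2)] For $\lambda<e_\infty$ let $Pf_\lambda=\lambda f_\lambda$ and $f_\lambda(0)=f_\lambda(\ell)=1$. Then $M(\lambda):=f'_\lambda(0)-f_\lambda'(\ell)$ satisfies $M'(\lambda)=\|f_\lambda\|^2$ and maps $(-\infty,e_\infty)$ onto $\RR$. For $\beta\in\RR$, the only eigenvalue of $P_\beta$ below $e_\infty$ is $M^{-1}(\beta)$.
\item[(P3)] $E_n(P_\beta)\to E_n(P_\infty)$ as $\beta\to+\infty$, and $E_{n+1}(P_\beta)\to E_n(P_\infty)$ as $\beta\to-\infty$.
\end{itemize}
In (P2), $M(-\infty)=-\infty$ because $P_\infty$ is the Friedrichs extension. The point $e_\infty$ is a pole of $M$ because the positive ground state $\varphi$ of $P_\infty$ has $\varphi'(0)-\varphi'(\ell)>0$.

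\subsection{Functions supported away from the cusp}

The next lemma is a variant of the estimates of \cite{EY}.

\begin{lemma}\label{smooth}
Let $v=v_\alpha\in H^1(\RR^2)$ vanish in a fixed neighborhood $O$ of the origin.
\begin{itemize}
\item[(a)] $Q[v]\ge-C\|v\|^2$.
\item[(b)] If $Q[v]$ and $\|v\|$ are bounded, then $\dot Q[v]$ is bounded, and so is $\|\nabla\chi\cdot\nabla v\|$ for any $\chi\in C^2_c(\RR^2)$ which is constant along the normals near $\Gamma\setminus O$. Along a subsequence, $\|v-U_\alpha f\|\to0$ for some $f$.
\item[(c)] For $\varphi\in C_c^\infty(0,\ell)$ there are $u_\alpha\in\cD(Q)$ with $\|u_\alpha-U_\alpha\varphi\|\to0$ and $\|Qu_\alpha-U_\alpha P\varphi\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the IMS localization formula we may split $v$, at the cost of $C\|v\|^2$, into a part supported in a fixed thin tube around $\Gamma\setminus O$ and a part vanishing near $\Gamma$. On the second part the form is $\|\nabla v\|^2+\frac14\alpha^2\|v\|^2$. On the first part, with $\tilde v=(1-t\gamma)^{1/2}v$, it is
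\[
\iint\Big(\frac{(\partial_s\tilde v)^2}{(1-t\gamma)^2}+(\partial_t\tilde v)^2+\Big(\frac{\alpha^2}4-\frac{\gamma^2}4+\cO(t)\Big)\tilde v^2\Big)\dd s\dd t-\alpha\int\tilde v(s,0)^2\dd s .
\]
The operator $-\partial_t^2-\alpha\delta+\frac14\alpha^2$ annihilates $e^{-\alpha|t|/2}$ and is at least $\frac14\alpha^2$ on the orthogonal complement. This gives (a). In (b) it shows that $\partial_s\tilde v$ is bounded and that the component of $\tilde v$ in the complement is $\cO(\alpha^{-1})$. The bound for $\nabla\chi\cdot\nabla v$ and, by Rellich's theorem, the convergence follow. The bound for $\dot Q[v]$ follows from (a) and $Q_{\alpha\pm1}[v]=Q_\alpha[v]\pm\dot Q[v]+\frac14\|v\|^2$. For (c) take $\tilde u_\alpha=\sqrt{\alpha/2}\,\varphi(s)e^{-\alpha|t|/2}$, multiplied by a fixed cut-off in $t$.
\end{proof}

\subsection{The transverse operator}\label{sstr}

Put $V(r):=m(r)^2-\frac14$. From $2m-1=e^{-2mr}$ we get $2m-1\asymp e^{-r}$ and $m'=-m(2m-1)/(1+r(2m-1))$. Hence, for $r\ge0$,
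\begin{equation}\label{V}
V\asymp-V'\asymp e^{-r},\qquad \frac{V'}V,\ \frac{V''}{V'}=-1+\cO\big((1+r)e^{-r}\big).
\end{equation}
Consider on $H^1(-r,\infty)$ the form $\int(\psi'^2+\frac14\psi^2)\dd\tau-\psi(0)^2$. Its lowest eigenvalue is $-V(r)$, with the positive normalized eigenfunction
\[
\psi_r(\tau)=\mathrm{const}\cdot\big(e^{-m|\tau|}+e^{-m(\tau+2r)}\big),\qquad\psi_r'(-r)=0.
\]
The negative term has rank one, so the form is at least $\frac14$ on $\psi_r^\perp$.

On the functions with $\psi(-r)=0$ the form is at least $\frac14e^{-r}$. Indeed, an eigenvalue below $\frac14$ equals $\frac14-\tilde m^2$ with $2\tilde m=1-e^{-2\tilde mr}$, and $\frac14-\tilde m^2\ge\frac12(\frac12-\tilde m)\ge\frac14e^{-r}$.

The explicit formula for $\psi_r$ gives, with $\psi_r^\sharp:=\frac12\psi_r+\tau\psi'_r$,
\begin{equation}\label{psi}
\begin{gathered}
\|\psi_r\|_{H^1}+\|\psi^\sharp_r\|_{H^1}\lesssim1,\\
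\|\partial_r\psi_r\|_{H^1}+\psi_r(-r)+|\langle\psi_r^\sharp,\psi_r'\rangle|\lesssim e^{-r/2}.
\end{gathered}
\end{equation}
For the last term one uses that the contribution of $e^{-m|\tau|}$ alone to the integrand is odd.

\subsection{Reflection at the end of a half-line}

On the scale $\alpha^{-1}$ the cusp looks like the half-line $\Sigma=(0,\infty)\times\{0\}$ with a doubled coupling.

\begin{lemma}\label{half}
Let $0<\kappa\le1$ and $k=\sqrt{1-\kappa^2}$. Let $U$ belong to $H^1(\{x<T\})$ for all $T$ and be a weak solution of $-\Delta U+\kappa^2U=2U\delta_\Sigma$. Put $F(x)=\int U(x,y)e^{-|y|}\dd y$ and assume that $U-F(x)e^{-|y|}\in H^1(\{x>0\})$.
\begin{itemize}
\item[(a)] If $\kappa<1$, then $F$ is a multiple of $\sin(kx+\vartheta(\kappa))$ for $x>0$.
\item[(b)] If $\kappa=1$ and $F$ is constant for $x>0$, then this constant is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We first construct one such solution. In the strip $|\operatorname{Im}t|<\kappa$ let $\lambda(t)=\sqrt{t^2+\kappa^2}$ and $G=1+1/\lambda$. The function
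\[
G_+(t)=\exp\Big(\frac1{2\pi i}\int_\RR\frac{\log G(s)}{s-t}\dd s\Big),\qquad\operatorname{Im}t>0,
\]
extends holomorphically to $\operatorname{Im}t>-\kappa$ by moving the contour. Both $G_+$ and $1/G_+$ are bounded for $\operatorname{Im}t\ge-\kappa/2$, and $G(t)=G_+(t)G_+(-t)$. Put
\[
\hat\varphi(t)=\frac{(\kappa-it)G_+(t)}{k^2-t^2},\qquad
U_*(x,y)=\frac1{2\pi}\int_{\operatorname{Im}t=\kappa/2}\frac{\hat\varphi(t)}{\lambda(t)}\,e^{-\lambda(t)|y|-itx}\dd t.
\]
Then $e^{-\kappa x/2}U_*\in H^1(\RR^2)$ and $(-\Delta+\kappa^2)U_*=2\varphi(x)\delta(y)$, where the inverse transform $\varphi$ of $\hat\varphi$ vanishes for $x<0$ by the Paley--Wiener theorem. The function
\[
\hat\varphi-\frac{\hat\varphi}\lambda=\frac{(t^2-k^2)\,\hat\varphi}{(t^2+\kappa^2)\,G}=-\frac1{(\kappa+it)G_+(-t)}
\]
is holomorphic and $\cO(1/|t|)$ for $\operatorname{Im}t\le\kappa/2$. Hence $\varphi=U_*(\cdot,0)$ for $x>0$, and $U_*$ solves the equation.

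Moving the contour to $\operatorname{Im}t=-\kappa/2$, across the poles $\pm k$, we see that $U_*$ equals $C\sin(kx+\vartheta_*)e^{-|y|}$ modulo $H^1(\{x>0\})$, where $C\neq0$ and
\[
\vartheta_*=\arg(\kappa+ik)-\arg G_+(k)=\arccos\kappa+\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{\log G(ku)}{u^2-1}\dd u .
\]
Write $\kappa=1/\cosh v$ and $b=1/\sinh v$. Then $G(ku)=1+\sqrt{1+b^2}/\sqrt{u^2+b^2}$. We differentiate in $v$ and use the principal values
\[
\int_0^\infty\!\!\frac{\dd u}{(u^2-1)\sqrt{u^2+b^2}}=-v\tanh v,\quad
\int_0^\infty\!\!\frac{\dd u}{(u^2-1)(u^2+b^2)}=\frac{-\pi}{2b(1+b^2)}.
\]
This gives $\partial_v\vartheta_*=\frac1{2\cosh v}+\frac{2v}{\pi\sinh2v}$. As $\vartheta_*\to0$ for $v\to0$, we get $\vartheta_*=\vartheta(\kappa)$.

Now let $U$ be as in the statement. Then $F''+k^2F=0$ for $x>0$. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Green's formula gives $\iint\chi'(x-T)(U_*\partial_xU-U\partial_xU_*)=0$. Letting $T\to\infty$ shows that the Wronskian of $F$ and $\sin(kx+\vartheta(\kappa))$ is zero.

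(b) Test the equation with $\chi(x/T)^2U$ and use $2\psi(0)^2\le\int_\RR(\psi'^2+\psi^2)$ on each line $x=\mathrm{const}>0$. This gives $\|U\|^2_{H^1(\{x<0\})}=\cO(1/T)$, hence $F(0)=0$.
\end{proof}

\section{\bf Reduction to a one-dimensional problem}\label{sec3}

\subsection{Reduction to a half-plane}

Let $\delta\in(0,\varepsilon_0)$ be small. Denote by $Q^\delta$ the analog of $Q$ in the half-plane $\{x<\delta\}$, with the Dirichlet condition and with the interaction supported by the graphs of $g_\pm$ over $(0,\delta)$. Let $\lambda_n^\delta$ be its min-max values.

\begin{lemma}\label{loc}
There is $C_0=C_0(\delta)$ such that $|\min\{\lambda_n,0\}-\min\{\lambda^\delta_n,0\}|\le C_0$ for all $n$ and all large $\alpha$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 3]{FP}. Let $\lambda_n^\square$ be the min-max values of the restriction of the form to $H^1_0((-\delta,\delta)^2)$. Both $\lambda_n$ and $\lambda_n^\delta$ are at most $\lambda^\square_n$. By the IMS formula and Lemma~\ref{smooth}(a), both are at least $\min\{\lambda_n^\square,0\}-C$.
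\end{proof}

From now on, and until $\delta$ is fixed in Section~\ref{sec5}, the implied constants do not depend on $\delta$. It is understood that $\delta$ is small and that $\alpha\ge\alpha_0(\delta)$.

\subsection{Decomposition of the form}

For $0\le x\le\delta$ put
\[
J_\pm=\sqrt{1+g_\pm'^2},\qquad r=\alpha\,\frac{g_+-g_-}{J_++J_-},\qquad W=\alpha^2V(r),\qquad L=-\frac{W'}W.
\]
By \eqref{cusp} and \eqref{V}, $r'\sim ap\,\alpha x^{p-1}$ as $x\to0$, and
\begin{equation}\label{W}
W\asymp\alpha^2e^{-r},\qquad L\asymp r'\asymp\frac rx\asymp\alpha x^{p-1},\qquad\frac{W''}{W'}=-L+\cO\Big(\frac1x\Big).
\end{equation}
The errors will be measured by means of
\begin{gather*}
\eta=\frac{p-1}{2(p+1)},\qquad x_0=\frac{\log\alpha}\alpha,\qquad X=x_0+\max\{x,0\},\\
\sigma=X^{p-1},\qquad\varrho^2=\frac{r^2e^{-r/2}+X^{2\eta}}{X^2},\qquad[f]:=\sigma|f'|+\varrho|f|.
\end{gather*}
Considering $x\le x_0$ and $x\ge x_0$ separately, we find
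\begin{equation}\label{rho}
1+\sigma^2W+\sigma^2\alpha\sqrt W+\sigma^2X^{-2}\lesssim\varrho^2\lesssim X^{-2}.
\end{equation}
Considering bounded and large $r$ separately, we find for any $\varepsilon>0$ that
\begin{equation}\label{rho2}
\varrho^2\le\varepsilon^2(W+X^{-2})\quad\text{if $\delta$ is small and $\alpha$ is large.}
\end{equation}

In the construction of the transverse modes, and only there, we replace $g_\pm$ by $\chi(x/x_0)g_\pm$, where $0\le\chi\le1$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. We modify $J_\pm$ and $r$ accordingly. The curve $y=b(x):=g_+-J_+r/\alpha=g_-+J_-r/\alpha$ splits each vertical line into the half-lines $\pm(y-b)>0$. On these we define the normalized functions
\[
\Psi_\pm(x,y)=\sqrt{\frac\alpha{J_\pm}}\;\psi_r(\tau_\pm),\qquad\tau_\pm=\pm\frac{\alpha(y-g_\pm)}{J_\pm}\in(-r,\infty).
\]
Let $c_\pm=\sqrt{J_\pm/(J_++J_-)}$. The function $\Phi$, equal to $c_\pm\Psi_\pm$ on the two half-lines, is continuous and normalized. For $x$ near $0$ it equals $\sqrt\alpha\,e^{-\alpha|y|}$, and we keep this value for $x<0$.

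Let $\langle\cdot,\cdot\rangle$ and $|\cdot|_0$ denote the scalar product and the norm in the variable $y$, and put $|w|_1^2=|\nabla w|^2_0+\alpha^2|w|_0^2$. For $u\in H_0^1(\{x<\delta\})$ and $x>0$ write $u=f_\pm\Psi_\pm+w$ on the two half-lines, with $w\perp\Psi_\pm$, and put
\[
f=c_+f_++c_-f_-=\langle u,\Phi\rangle,\qquad d=c_-f_+-c_+f_-.
\]
For $x<0$ set $f(x)=f(0)e^{\alpha x}$. The remainder $v=u-f\Phi$ is measured by
\[
h^2=\begin{cases}d'^2+(W+X^{-2})d^2+|w|_1^2,&x>0,\\ |v|_1^2,&x<0,\end{cases}
\]
where $\nabla w$ is taken on each side of $y=b$ separately. Note that $|v|_0\lesssim Xh$. Let $Q^>$ be the part of the form $Q^\delta$ coming from $x>0$.

\begin{prop}\label{dec}
\textup{(a)} There are functions $A$, $B$, vanishing on any $x$-interval on which $u$ vanishes, such that $|A|\lesssim\sigma([f]+h)$, $|B|\lesssim\varrho([f]+h)$ and
\[
Q^>[u,\varphi\Phi]=\int_0^\delta\big(f'\varphi'-Wf\varphi+A\varphi'+B\varphi\big)\dd x\quad\text{for }\varphi\in H^1(0,\delta).
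\]
\textup{(b)} One has $\displaystyle Q^>[v]-(1-\eta)^2\int_0^\delta\frac{|v|_0^2}{4X^2}\dd x\gtrsim\int_0^\delta h^2\dd x$.
\end{prop}

\begin{proof}
\emph{Step 1: the modification of $g_\pm$.} It only affects $0<x<x_0$. There $W\asymp\alpha^2$, and $W$ changes by $\cO(\varrho^2)$. Functions in $H^1(\RR)$ are $\frac12$-H\"older, and $|\partial_yu|_0+\alpha|u|_0\lesssim\alpha|f|+h$ for these $x$. So the integrand of $Q^>[u,\tilde u]$ changes by
\[
\cO(\varepsilon_\alpha)(\alpha|f|+h)(\alpha|\tilde f|+\tilde h),\qquad\varepsilon_\alpha=(\alpha x_0^p)^{1/2}\to0.
\]
As $2\eta<\frac{p-1}2$, we have $\varepsilon_\alpha\alpha^2\lesssim\varrho^2$. These errors are admissible in both (a) and (b). We may thus work with the modified arcs, for which $|g_\pm'|+|b'|+|r'|/\alpha\lesssim\sigma$ and $|g''_\pm|\lesssim\sigma/X$.

\emph{Step 2: one half.} Consider the region $y>b$ and drop the index $+$; the other half is treated symmetrically. Its contribution to the form is
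\begin{gather*}
Q_+[u]=\int_0^\delta\big(|\partial_xu|_0^2-g'^2|\partial_yu|_0^2+t[u]\big)\dd x,\\
t[u]=J^2|\partial_yu|_0^2+\tfrac14\alpha^2|u|_0^2-\alpha Ju(x,g)^2 .
\end{gather*}
By Subsection~\ref{sstr}, $\Psi$ is the ground state of $t$, with eigenvalue $-W$, and $t[w]\ge\frac14\alpha^2|w|_0^2$. By the trace inequality, $t[w]\gtrsim|\partial_yw|_0^2+\alpha^2|w|_0^2$.

Let $D=\partial_x+g'\partial_y$ and $Z=D\Psi=\sqrt{\alpha/J}\,\big(r'\partial_r\psi_r-(J'/J)\psi_r^\sharp\big)(\tau)$. By \eqref{psi} and \eqref{rho},
\begin{equation}\label{Z}
|Z|_0+\alpha^{-1}|\partial_yZ|_0\lesssim\varrho,\qquad|\partial_x\Psi|_0\lesssim\alpha\sigma,\qquad\sigma|\langle Z,\partial_y\Psi\rangle|\lesssim\varrho^2.
\end{equation}
Differentiating $|\Psi|_0^2=1$ gives $n:=\langle\Psi,\partial_x\Psi\rangle=\frac12b'\Psi(x,b)^2$. Since $\partial_x\Psi=Z-g'\partial_y\Psi$, the integrand of $Q_+[f\Psi+w,\varphi\Psi]$ equals
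\begin{multline*}
f'\varphi'-Wf\varphi+n(f\varphi)'+\big(|Z|_0^2-2g'\langle Z,\partial_y\Psi\rangle\big)f\varphi\\
+\varphi'\langle\partial_xw,\Psi\rangle+\varphi\langle\partial_xw,Z\rangle-g'\varphi\langle Dw,\partial_y\Psi\rangle .
\end{multline*}
Differentiating $\langle w,\Psi\rangle=0$ gives
\[
\langle\partial_xw,\Psi\rangle=-\langle w,\partial_x\Psi\rangle+b'(w\Psi)(x,b)=\cO(\sigma|w|_1).
\]
We integrate the last term of the integrand by parts in $x$. There are no boundary terms, since $\partial_y\Psi(x,b)=0$, $g'(0)=0$ and $w(\delta,\cdot)=0$. The term becomes $(g'\varphi)'\langle w,\partial_y\Psi\rangle+g'\varphi\langle w,\partial_yZ\rangle$. By \eqref{Z} and \eqref{rho} we conclude, for both signs, that
\begin{equation}\label{onehalf}
Q_\pm[u,\varphi\Psi_\pm]=\int_0^\delta\big(f_\pm'\varphi'-Wf_\pm\varphi+n_\pm(f_\pm\varphi)'+A_\pm\varphi'+B_\pm\varphi\big)\dd x,
\end{equation}
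where $|A_\pm|/\sigma+|B_\pm|/\varrho\lesssim[f_\pm]+|w|_1$ and $n_\pm=\pm\alpha b'\psi_r(-r)^2/(2J_\pm)$.

\emph{Step 3: proof of \textup{(a)}.} We have
\[
c_\pm^2=\tfrac12+\cO(\sigma^2),\qquad|c_\pm'|+|n_++n_-|\lesssim\sigma\varrho,\qquad|n_\pm|\lesssim\sigma\sqrt W.
\]
Add the two identities \eqref{onehalf}, with the test functions $c_+\varphi+c_-\tilde d$ and $c_-\varphi-c_+\tilde d$. Up to errors of the same type, bounded by $([f]+[d]+|w|_1)([\varphi]+[\tilde d])$, the integrand becomes
\begin{equation}\label{rot}
f'\varphi'+d'\tilde d'-W(f\varphi+d\tilde d)+n_+(f\tilde d+d\varphi)'.
\end{equation}
For $\tilde d=0$ this proves (a), because $[d]\lesssim h$, $|n_+d|\lesssim\sigma h$ and $|n_+d'|\lesssim\varrho h$.

\emph{Step 4: proof of \textup{(b)}.} By \eqref{rho2} we may assume $[d]\le\varepsilon h$ with a small $\varepsilon$. Then \eqref{rot} with $f=\varphi=0$ gives
\[
Q^>[v]=\int_0^\delta\big(d'^2+|\partial_xw|_0^2+t[v]+\cO(\varepsilon h^2)\big)\dd x,\qquad t[v]=-Wd^2+t[w],
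\]
where $t$ is now the sum of the two transverse forms.

Regard the two halves of $v$ as functions $v_\pm$ of $\tau\in(-r,\infty)$, and write $v_\pm=v_e\pm J_\mp v_o$. Both $t[v]$ and $|v|_0^2$ split into the contributions of $v_e$ and $v_o$. Moreover, $v_e\perp\psi_r$ because $v\perp\Phi$, and $v_o(-r)=0$ by continuity. By Subsection~\ref{sstr}, $t[v]\gtrsim W|v|_0^2\ge Wd^2$. Hence $t[v]\gtrsim Wd^2+t[w]$.

Finally, $X^{-1}=o(\alpha)$, and expanding $\int(d'-d/(2X))^2\ge0$ gives
\[
\int_0^\delta\frac{d^2}{4X^2}\dd x\le\int_0^\delta d'^2\dd x+\frac{d(0)^2}{2x_0}\le\int_0^\delta\big(d'^2+o(1)h^2\big)\dd x .
\]
Here we used $\alpha d(0)^2\lesssim\int_0^{1/\alpha}(d'^2+Wd^2)$. As $(1-\eta)^2<1$, the claim follows for small $\varepsilon$.
\end{proof}

\subsection{The reduced system}

\begin{lemma}\label{red}
Let $0\le\nu\le\alpha$ and $(Q^\delta+\nu^2)u=F\in L^2$. Then there is an absolutely continuous function $z$ on $[0,\delta]$ such that
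\begin{equation}\label{sys}
\begin{gathered}
f'=z-A,\qquad z'=(\nu^2-W)f+B,\qquad f(\delta)=0,\\
|A|\le\sigma R,\qquad|B|\le\varrho R,
\end{gathered}
\end{equation}
where $R=C([f]+h+|F|_0)$. For $\phi=1$ and for $\phi=X^{(1-\eta)/2}$ one has
\begin{multline}\label{wt}
\int_0^\delta\phi^2R^2\dd x+\int_{-\infty}^\delta\phi^2h^2\dd x\\
\lesssim\int_0^\delta\phi^2\big(\sigma^2\min\{f'^2,z^2\}+\varrho^2f^2\big)\dd x+\phi(0)^2\alpha f(0)^2+\|F\|^2 .
\end{multline}
\end{lemma}

\begin{proof}
Test the equation with $\varphi\Phi$, $\varphi\in C_c^\infty(0,\delta)$, and use Proposition~\ref{dec}(a). This gives \eqref{sys} with $z=f'+A$, after including $-\langle F,\Phi\rangle$ in $B$.

Next, test with $\phi^2v$. For $x>0$ we have $|\phi'|\le(1-\eta)\phi/(2X)$, so Proposition~\ref{dec}(b), applied to $\phi v$, yields
\[
(Q^\delta+\nu^2)[v,\phi^2v]\ge Q^\delta[\phi v]-\|\phi'v\|^2\gtrsim\int_{-\infty}^\delta\phi^2h^2\dd x.
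\]
By Proposition~\ref{dec}(a), applied to $\phi^2v$,
\[
\big|(Q^\delta+\nu^2)[f\Phi,\phi^2v]\big|\lesssim\int_0^\delta\phi^2[f]h\dd x+\phi(0)^2\alpha|f(0)|\int_{-\infty}^0e^{\alpha x}h\dd x .
\]
Together with $|v|_0\lesssim h$ and the Cauchy--Schwarz inequality, this gives \eqref{wt} with $f'^2$ in place of the minimum. As $\sigma^2f'^2\le2\sigma^2z^2+2\sigma^4R^2$ and $\sigma$ is small, \eqref{wt} follows.
\end{proof}

\section{\bf One-dimensional analysis}\label{sec4}

For $\nu\ge0$ put
\[
K=(W-\nu^2)_+^{1/2},\qquad S(x)=\int_x^\delta K\dd x',\qquad S_\nu=S(0).
\]
We first record that, uniformly in $\nu$,
\begin{equation}\label{act}
\begin{gathered}
S_\nu=S_\alpha(-\tfrac14\alpha^2-\nu^2)+o(1),\\
S_\nu-S_{\tilde\nu}=o(1)\quad\text{if }\nu^2-\tilde\nu^2=\cO(1).
\end{gathered}
\end{equation}
Indeed, $r/\alpha=g\,(1+\cO(x^{2p-2}))$, so the inverse functions of $r/\alpha$ and $g$ differ at a point $t$ by $\cO(t^{2-1/p})$. Apart from an exponentially small term, the layer cake formula therefore bounds the first error by
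\[
C\int_0^\alpha\big(\alpha^{-1}\log(C\alpha/s)\big)^{2-1/p}\dd s=\cO(\alpha^{1/p-1}).
\]
The second error is at most $\int_0^\delta\min\{C,W\}^{1/2}\dd x=o(1)$.

In the rest of this section $\nu$ may depend on $\alpha$, and \emph{we assume that $S_\nu\to\infty$}.

\subsection{The transition scale}

The function $K^3-|W'|$ is positive at $0$ and negative at $\delta$. Let $x_*$ be one of its zeros, and put $\omega=K(x_*)$, $r_*=r(x_*)$, $L_*=L(x_*)$ and $\xi=\omega(x-x_*)$. Thus
\begin{equation}\label{om}
\omega^3=L_*(\omega^2+\nu^2),\qquad L_*\le\omega .
\end{equation}

\begin{lemma}\label{scale}
\begin{itemize}
\item[(a)] $K(0)\gtrsim\alpha^{3/(p+2)}$, $\omega x_*\to\infty$ and $x_*\to0$.
\item[(b)] $|W'|\lesssim\omega K^2$ for $x\le x_*$, and $K^2\le\omega^2e^{-c_0\xi}$ for $x\ge x_*$, with $c_0>0$.
\item[(c)] $\displaystyle\int_0^{x_*}\Big(\frac{\varrho^2}K+\frac{|W'|}{xK^3}\Big)\dd x\to0$.
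\item[(d)] Along a subsequence, $L_*/\omega\to\mu\in[0,1]$ and, locally uniformly in $\xi$,
\[
\frac{W-\nu^2}{\omega^2}\to q(\xi):=1-\int_0^\xi e^{-\mu t}\dd t.
\]
\item[(e)] For $f\in H^1(x_*,\delta)$,
\[
\int_{x_*}^\delta[f]^2\dd x\lesssim\delta^{2\eta}\Big(\omega f(x_*)^2+\int_{x_*}^\delta\big(f'^2+(\nu^2-W)_+f^2\big)\dd x\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $K$ is non-increasing and $S_\nu>1$, so $K>0$ at the point $1/K(0)$. Hence
\[
K(0)^2\ge W(0)-W(1/K(0))\gtrsim\alpha^2\min\{1,\alpha K(0)^{-p}\},
\]
which gives the first claim.

Suppose that $\omega x_*$ is bounded. Then $r_*\asymp L_*x_*$ is bounded as well. By \eqref{W}, $|W'|\lesssim\omega^3$ on $[0,x_*]$ and $|W'|\gtrsim\omega^3$ on $[x_*,x_*+\alpha^{-1/p}]$. The first bound gives $K(0)\lesssim\omega$, so $1/\omega=o(\alpha^{-1/p})$. The second then shows that $K=0$ beyond $x_*+C/\omega$. Thus $S_\nu$ is bounded, a contradiction. Finally, $x_*^2W(x_*)\ge(\omega x_*)^2\to\infty$ forces $x_*\to0$.

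(b) Where $K>0$ we have $|W'|=L(K^2+\nu^2)$. For $x\le x_*$ use $L\lesssim L_*$, $K\ge\omega$ and \eqref{om}. For $x\ge x_*$ the reverse inequalities give $-(K^2)'\gtrsim\omega K^2$.

(c) Let $x_1=\min\{x_*/2,\alpha^{-1/p}\}$. We claim that
\begin{equation}\label{x1}
\alpha^2r(x_1)\lesssim K(x_1)^2,\qquad K(0)\lesssim K(x_1),\qquad x_1K(x_*/2)\gtrsim\omega x_*.
\end{equation}
The first two bounds follow from
\[
W(0)-W(x_1)\asymp\alpha^2r(x_1)\asymp W(x_1)-W(2x_1)\le K(x_1)^2.
\]
The third is clear if $x_1=x_*/2$. Otherwise $x_*/x_1\asymp r_*^{1/p}$, while $K(x_*/2)^2/\omega^2\ge W(x_*/2)/W(x_*)\ge e^{r_*/C}$.

Now split the integral at $x_1$ and $x_*/2$. On $[0,x_1]$ use the definition of $\varrho$, the bound $|W'|\lesssim\alpha^2r'$ and \eqref{x1}. On the other two intervals use $\varrho\lesssim1/x$ and $|W'|/K^3=2(1/K)'$. The integral is then bounded by a multiple of
\[
\frac1{x_1K(x_1)}+\frac{\alpha^{1-2\eta}}{K(0)}+\frac1{x_1K(x_*/2)}+\frac1{\omega x_*}.
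\]
This tends to zero by (a) and \eqref{x1}, since $1-2\eta=\frac2{p+1}<\frac3{p+2}$.

(d) At $\xi=0$ the rescaled function has value $1$ and derivative $-1$. For bounded $\xi$ we have $x/x_*\to1$, hence $L/L_*\to1$. By \eqref{W}, $W''/(\omega W')\to-\mu$.

(e) Let $\mathcal N$ be the expression in the large brackets. Then $f^2\le(1+\xi)\mathcal N/\omega\le x\mathcal N$, and $\sigma^2\lesssim\delta^{2\eta}$. If $r_*\to\infty$, it suffices to note that $\int_{x_*}^\delta x\varrho^2\dd x\lesssim\delta^{2\eta}+o(1)$. If $r_*$ is bounded, then $\mu=0$, so $\nu^2-W\ge\omega^2$ for $\xi\ge3$. Hence $\int f^2\lesssim\mathcal N/\omega^2$, while $\varrho^2\lesssim x_*^{-2}=o(\omega^2)$.
\end{proof}

The solutions of $Y''+qY=0$ with $Y'\in L^2(0,\infty)$ are the multiples of
\[
Y(\xi)=\begin{cases}\sqrt\pi\,\mathrm{Ai}(\xi-1),&\mu=0,\\
\sqrt{\pi/\mu}\;\mathrm J_{2\mu^{-3/2}\sqrt{1-\mu}}\big(2\mu^{-3/2}e^{-\mu\xi/2}\big),&0<\mu\le1,\end{cases}
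\]
where $\mathrm J$ is the Bessel function. Put $s(\xi)=\int_\xi^\infty q_+^{1/2}+\frac\pi4$. The classical asymptotics of the Airy and Bessel functions \cite{Olver} give, as $\xi\to-\infty$,
\begin{equation}\label{Y}
q^{1/4}Y=\sin s(\xi)+o(1),\qquad q^{-1/4}Y'=-\cos s(\xi)+o(1).
\end{equation}
They also give $s(\xi)=\pi j+o(1)$ at the $j$th zero of $Y$ from the right, as $j\to\infty$. For $\mu=1$ one has $Y(+\infty)=\sqrt\pi$.

\subsection{Asymptotics of solutions}

For a solution of \eqref{sys} define
\begin{gather*}
N_{\rm in}^2=\sup_{[0,x_*]}\Big(Kf^2+\frac{z^2}K\Big),\\
N^2=N^2_{\rm in}+\int_{x_*}^\delta\big(f'^2+(\nu^2-W)_+f^2\big)\dd x.
\end{gather*}
Since $\sigma K\lesssim\varrho$, Lemma~\ref{scale}(c,e) gives
\begin{equation}\label{small}
\int_0^\delta\big(\sigma^2\min\{f'^2,z^2\}+\varrho^2f^2\big)\dd x\lesssim N^2 .
\end{equation}

\begin{prop}\label{ode}
Let $(f,z)$ satisfy \eqref{sys} with some $R\ge0$, and let $N$ and $\|R\|_{L^2}$ be bounded. Along a subsequence there is $c\in\RR$ with the following properties.
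\begin{itemize}
\item[(a)] $(\sqrt\omega f,z/\sqrt\omega)\to c\,(Y,Y')$ locally uniformly in $\xi$.
\item[(b)] The upper limit for $\alpha\to\infty$ of
\[
\sup_{0\le x\le x_*-T/\omega}\Big(\Big|\sqrt Kf-c\sin\big(S(x)+\tfrac\pi4\big)\Big|+\Big|\frac z{\sqrt K}+c\cos\big(S(x)+\tfrac\pi4\big)\Big|\Big)
\]
tends to zero as $T\to\infty$.
\item[(c)] If $c=0$, then $N_{\rm in}\to0$ and $N^2\lesssim\delta^\eta\|R\|N+o(1)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) In the variable $\xi$ the pair $(\sqrt\omega f,z/\sqrt\omega)$ has bounded initial data at $\xi=0$. It solves the rescaled system with the source terms $A\omega^{-1/2}$ and $B\omega^{-3/2}$. On a bounded $\xi$-interval their $L^1$-norms are $\cO(\sigma(2x_*))$ and $\cO(1/(\omega x_*))$, so they tend to zero. By Lemma~\ref{scale}(d) and Gronwall's lemma, a subsequence converges to a solution of $Y''+qY=0$. Its derivative belongs to $L^2(0,\infty)$ because $N$ is bounded.

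(b) On $[0,x_*]$ we use the Liouville--Green variable
\[
\zeta=K^{-1/2}z-(K^{-1/2})'f+iK^{1/2}f.
\]
By Lemma~\ref{scale}(b), the middle term is $\cO(\omega/K)$. From \eqref{sys} one computes
\[
\zeta'=iK\zeta-(K^{-1/2})''f+K^{-1/2}B+\big((K^{-1/2})'-iK^{1/2}\big)A .
\]
By \eqref{W}, $|W''|\lesssim W'^2/K^2+|W'|/x$. Therefore
\[
\big|(\zeta e^{iS(x)})'\big|\lesssim N\Big(\frac{\omega|W'|}{K^3}+\frac{|W'|}{xK^3}\Big)+\frac{\varrho R}{\sqrt K}.
\]
By Lemma~\ref{scale}(c), the variation of $\zeta e^{iS}$ on $[0,x]$ is $\cO(\omega/K(x))+o(1)$. At $\xi=-T$ we have $\omega/K\to q(-T)^{-1/2}$, which is small for large $T$. At the same point $S(x)+\frac\pi4\to s(-T)$, by Lemma~\ref{scale}(b,d). So (a) and \eqref{Y} show that the limit of $\zeta e^{iS}$ at this point tends to $-ce^{-i\pi/4}$ as $T\to\infty$. This proves (b).

(c) The first claim follows from (a) and (b). Integrating $(fz)'$ gives
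\begin{equation}\label{en}
\int_{x_*}^\delta\big(f'^2+(\nu^2-W)_+f^2\big)\dd x\le|(fz)(x_*)|+\int_{x_*}^\delta\big(K^2f^2+R\,[f]\big)\dd x .
\end{equation}
The boundary term tends to zero. So does the integral of $K^2f^2$, by (a), Lemma~\ref{scale}(b), the bound $\omega f^2\le(1+\xi)N^2$ and dominated convergence. The last term is estimated by Lemma~\ref{scale}(e).
\end{proof}

\section{\bf Eigenvalues below the threshold}\label{sec5}

\subsection{The condition at the tip}

\begin{lemma}\label{tip}
Let $u$ be as in Lemma~\ref{red}, let $S_\nu\to\infty$, and let $N^2+\alpha f(0)^2+\|F\|^2$ be bounded. Then Proposition~\ref{ode} applies, and
\[
c\,\sin\big(S_\nu+\tfrac\pi4+\vartheta(\kappa_\alpha)\big)\to0,\qquad\kappa_\alpha:=\sqrt{\tfrac14+\nu^2/\alpha^2}.
\]
If $c=0$, then $\alpha f(0)^2\to0$.
\end{lemma}

\begin{proof}
By \eqref{wt} and \eqref{small},
\begin{equation}\label{Rb}
\|R\|^2+\|h\|^2\lesssim N^2+\alpha f(0)^2+\|F\|^2 ,
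\end{equation}
so Proposition~\ref{ode} applies. We may assume that $\kappa_\alpha\to\kappa\in[\frac12,1]$. Then $K(0)/\alpha\to k=\sqrt{1-\kappa^2}$.

Rescale \eqref{sys} by $x\mapsto\alpha x$. On bounded intervals the source terms tend to zero in $L^1$, because $\sigma\to0$ and $\varrho=o(\alpha)$. So along a subsequence the functions $(\sqrt\alpha f,z/\sqrt\alpha)(\cdot/\alpha)$ converge, locally uniformly on $[0,\infty)$, to a pair $(F_0,F_0')$ with $F_0''+k^2F_0=0$.

For $x<\alpha^{-1/p}$ we have $|v|_1\lesssim h$. Hence the functions $v(\cdot/\alpha)$ are bounded in $H^1(\{x<\alpha^{1-1/p}\})$. Therefore $u(\cdot/\alpha)$ has a weak limit $U$ in every $H^1(\{x<T\})$, and $U-F_0e^{-|y|}$ belongs to $H^1(\{x>0\})$ and is orthogonal to $e^{-|y|}$ for each $x>0$. The two rescaled arcs converge to $\Sigma$ locally in $C^1$, and the rescaled right-hand side has norm $\|F\|/\alpha$. So $U$ satisfies the assumptions of Lemma~\ref{half}.

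If $\kappa<1$, it follows that the limit of $(\sqrt Kf,z/\sqrt K)(0)$ is parallel to $(\sin\vartheta(\kappa),\cos\vartheta(\kappa))$. Both claims then follow from Proposition~\ref{ode}(b) at $x=0$.

If $\kappa=1$, then $z(0)^2/\alpha\le N^2K(0)/\alpha\to0$. So $F_0$ is constant, hence zero. Thus $\alpha f(0)^2\to0$, and a fortiori $\sqrt{K(0)}f(0)\to0$. As $\vartheta(1)=0$, Proposition~\ref{ode}(b) again gives the claim.
\end{proof}

\subsection{Enumeration of the eigenvalues}

\begin{lemma}\label{count}
Let $\nu>0$ and $n$ depend on $\alpha$, and let $S_\nu\to\infty$.
\begin{itemize}
\item[(a)] If $\lambda_n^\delta\ge-\nu^2$, then $S_\nu+\frac\pi4\le\pi n+o(1)$.
\item[(b)] If $\lambda_n^\delta\le-\nu^2$, then $S_\nu+\frac\pi4\ge\pi(n-\frac12)-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the forms
\[
T^\pm[f]=\int_0^\delta\big((1\pm C\sigma^2)f'^2+(\pm C\varrho^2-W)f^2\big)\dd x,\qquad f(\delta)=0,
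\]
with the additional condition $f(0)=0$ for $T^+$. For a suitable $C$, Proposition~\ref{dec} gives $Q^\delta[f\Phi]\le T^+[f]$ and $Q^\delta[u]\ge Q^>[u]\ge T^-[f]$. By the min-max principle, $E_n(T^+)\ge-\nu^2$ in case (a), and $E_n(T^-)\le-\nu^2$ in case (b).

For either sign, let $f$ solve the associated Sturm--Liouville equation at the energy $-\nu^2$, with $f(\delta)=0$, $f'(\delta)<0$ and $N=1$. It satisfies \eqref{sys} with $z=(1\pm C\sigma^2)f'$ and $R=C[f]$, and $\|R\|\lesssim1$ by \eqref{small}. For small $\delta$, Proposition~\ref{ode}(c) shows that $c\ne0$.

For a large fixed $T$, the function $f$ has no zero $x'\in[x_*+T/\omega,\delta)$. Otherwise we could apply the analog of \eqref{en} on $[x',\delta]$, and Lemma~\ref{scale}(b,e), to the function equal to $f$ on $[x',\delta]$ and to zero elsewhere. The left-hand side would be bounded by $C(Te^{-c_0T}+\delta^{2\eta})$ times itself, which forces $f=0$.

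Let $\theta(x)$ be the continuous Pr\"ufer angle with $\theta(\delta)=0$ for which $(\sin\theta,\cos\theta)$ is a positive multiple of $(\max\{K,\omega\}f,-z)$. As $x$ decreases, $\theta$ increases through a multiple of $\pi$ at each zero of $f$. By Proposition~\ref{ode}(a) and the previous paragraph, $\theta$ converges locally uniformly in $\xi$ to the corresponding angle of $Y$, which equals $\pi j$ at the $j$th zero of $Y$. The location of these zeros and Proposition~\ref{ode}(b) now give $\theta(0)=S_\nu+\frac\pi4+o(1)$.

By Sturm's oscillation theorem, $E_n(T^+)\ge-\nu^2$ implies $\theta(0)\le\pi n$, and $E_n(T^-)\le-\nu^2$ implies $\theta(0)\ge\pi(n-\frac12)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Take $C_0$ from Lemma~\ref{loc}. Let $\alpha,n\to\infty$ with $\lambda_n<-C_0$. Then $\lambda^\delta_n=-\nu^2$ is a negative eigenvalue of $Q^\delta$, and $|\lambda_n+\nu^2|\le C_0$.

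We have $S_\nu\to\infty$. Otherwise, since $S_0\to\infty$, we could choose $\tilde\nu\in(0,\nu)$ with $S_{\tilde\nu}\to\infty$ and $S_{\tilde\nu}=o(n)$, contradicting Lemma~\ref{count}(b).

Normalize an eigenfunction by $N^2+\alpha f(0)^2=1$. If $c=0$, then Lemma~\ref{tip}, Proposition~\ref{ode}(c) and \eqref{Rb} give $1\lesssim\delta^\eta$. We now fix $\delta$ so small that this is impossible and that all the preceding arguments apply. Then $c\neq0$, and by Lemma~\ref{tip} the number $S_\nu+\frac\pi4+\vartheta(\kappa_\alpha)$ is within $o(1)$ of $\pi\mathbb Z$. By Lemma~\ref{count} it is within $o(1)$ of $[\pi n-\frac\pi2,\pi n+\frac{3\pi}8]$. So it equals $\pi n+o(1)$.

Finally, $K(0)\to\infty$ shows that $E_n(H_\alpha)>-\alpha^2$. The theorem follows from \eqref{act} and the uniform continuity of $\vartheta$ on $[\frac12,1]$.\qed

\section{\bf The effective operator}\label{sec6}

\subsection{Estimates at the threshold}

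From now on $\nu=0$. Then $K=\sqrt W$, $\omega=L_*$, $\mu=1$ and $r_*\asymp\omega x_*\to\infty$. From $\omega^2\asymp\alpha^2e^{-r_*}$ and $\omega\sim r'(x_*)$ we obtain
\begin{equation}\label{star}
r_*\sim2\big(1-\tfrac1p\big)\log\alpha,\qquad x_*\sim\Big(\frac{r_*}{a\alpha}\Big)^{1/p},\qquad\omega\sim p\,(a\alpha)^{1/p}r_*^{1-1/p}.
\end{equation}
In particular, $e^{-r_*/2}\asymp\omega/\alpha\asymp x_*^{p-1}$. It follows that $\varrho\lesssim x^{\eta-1}$ for $x\ge x_*$.

We have $\partial_\alpha K=\sqrt{V(r)}+r(\sqrt V)'(r)$. The substitution $x=(a\alpha)^{-1/p}t$, dominated convergence and an integration by parts in $t$ give
\begin{equation}\label{der}
\int_0^\delta\partial_\alpha K\dd x\sim\big(1-\tfrac1p\big)I_p\,(a\alpha)^{-1/p}\sim\frac{\pi\Lambda(\alpha)}{2\omega}.
\end{equation}
The same asymptotics holds for $\Theta'(\alpha)$. In particular, $\Theta$ is increasing for large $\alpha$.

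\begin{lemma}\label{thr}
Let $Q^\delta u=F$, where $\|u\|+\|F\|$ is bounded and $u$ vanishes near $x=\delta$. Then $\sup|f|$ and $\int X^{1-\eta}h^2\dd x$ are bounded. Along a subsequence, $f$ converges locally uniformly on $(0,\delta]$ to a function $f^0$, the limit $f^0(0^+)=:\sqrt\pi\,c$ exists, and
\[
c\,\sin\Theta(\alpha)\to0,\qquad\dot Q[u]=-\tfrac\pi2\Lambda(\alpha)\big(c^2+o(1)\big),
\]
where $\dot Q$ is the $\alpha$-derivative of the form $Q^\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a priori bounds.} Let
\[
N_1=1+\omega^{-1/2}N_{\rm in}+\sup_{[x_*,\delta]}|f|,
\]
and let $N_2^2$ be the left-hand side of \eqref{wt} with $\phi^2=X^{1-\eta}$. Since $z(\delta)=0$, for $x\ge x_*$ we have
\begin{equation}\label{zb}
|z(x)|\le\int_x^\delta\big(W|f|+\varrho R\big)\dd x'\lesssim N_1\,\omega e^{-c_0\xi}+N_2\,x^{\eta-1}.
\end{equation}
We estimate the right-hand side of \eqref{wt} with the help of \eqref{star}. The interval $[0,x_*]$ contributes at most a multiple of
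\[
N_1^2\,\omega\int_0^{x_*}\frac{X^{1-\eta}\varrho^2}K\dd x\lesssim N_1^2\Big(\frac\omega\alpha\,x_*^{-\eta}r_*^2+1\Big)\lesssim N_1^2 .
\]
The term at $x=0$ is $\cO(x_0^{1-\eta}\omega N_1^2)=o(N_1^2)$, because $1-\eta>\frac1p$. By \eqref{zb}, the interval $[x_*,\delta]$ contributes $\cO(N_1^2+\delta^{2p-2}N_2^2)$. The implied constants so far do not depend on $\delta$, so we may assume that $\delta$ was fixed small enough to absorb the last term. Hence $N_2\lesssim N_1$.

From $f'=z-A$ and \eqref{zb} we now get, for $x_*\le x\le x'\le\delta$,
\begin{equation}\label{equi}
|f(x')-f(x)|\lesssim N_1\big(e^{-c_0\omega(x-x_*)}+x'^{\,\eta}\big),\qquad\int_{x_*}^\delta f'^2\dd x\lesssim\omega N_1^2 .
\end{equation}
In addition, $f/N_1$ is bounded in $H^1(x',\delta)$ for each fixed $x'>0$.

\emph{Step 2: $N_1$ is bounded.} By \eqref{equi}, Lemma~\ref{tip} applies to $u/(\sqrt\omega N_1)$. Let $\tilde c$ be the resulting constant. Along a subsequence, $f/N_1$ converges locally uniformly on $(0,\delta]$. By \eqref{equi} and Proposition~\ref{ode}(a), the limit function tends to $\tilde cY(+\infty)=\sqrt\pi\,\tilde c$ at $0^+$.

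Suppose that $N_1\to\infty$. Then the limit function is zero, because $\|f\|_{L^2(0,\delta)}\le\|u\|$. So $\tilde c=0$. Proposition~\ref{ode}(a,c) and \eqref{equi} then show that each of the three terms defining $N_1$ is $o(N_1)$, which is absurd.

Thus $N_1$ and $N_2$ are bounded, and the same argument applies to $u/\sqrt\omega$. Together with Lemma~\ref{tip} and \eqref{act}, this proves all claims except the last one.

\emph{Step 3: the derivative.} For $x\ge x_0$ the integrand of $\dot Q[u]$ is $(\partial_\alpha t)[u]$. The Feynman--Hellmann formula gives $(\partial_\alpha t)[\Psi_\pm]=-\partial_\alpha W$. By the trace inequality for $w$, the integrand equals
\[
-(\partial_\alpha W)(f^2+d^2)+\cO\big((|f|+|d|)h+\alpha^{-1}h^2\big)=-(\partial_\alpha W)f^2+\cO\big(|f|h+Xh^2\big).
\]
Here we used $|d|\le Xh$ and $|\partial_\alpha W|\lesssim(1+r)W/\alpha\lesssim XW$. The error term has a bounded integral, since $f$ and $N_2$ are bounded.

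For $x<x_0$ the integrand is $\cO(\alpha f^2+Xh^2)$, and $\int_{-\infty}^{x_0}\alpha f^2\dd x\lesssim\omega x_0\to0$. Also $\int_{x_*}^\delta|\partial_\alpha W|\dd x\lesssim r_*\omega/\alpha\to0$. Therefore
\[
\dot Q[u]=-2\omega\int_0^{x_*}(\partial_\alpha K)\,\frac{Kf^2}\omega\dd x+\cO(1).
\]
The factor $Kf^2/\omega$ is bounded. By Proposition~\ref{ode}(b), it equals $c^2\sin^2(S(x)+\frac\pi4)+o(1)$ for $x=(a\alpha)^{-1/p}t$ with bounded $t$. The $t$-derivative of the phase is monotone and tends to infinity in modulus, so $\sin^2$ converges weakly to $\frac12$. Now \eqref{der} and $\Lambda(\alpha)\to\infty$ give the claim.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{comp}
Let $u=u_\alpha\in\cD(Q)$, with $\|u\|+\|Qu\|$ bounded. Along a subsequence there is $f_\infty\in\cD(P)$ with $f_\infty(0)=f_\infty(\ell)$ such that
\begin{gather}
\|u-U_\alpha f_\infty\|\to0,\qquad U_\alpha^*Qu\to Pf_\infty\text{ weakly},\label{c1}\\
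f_\infty(0)\sin\Theta(\alpha)\to0,\qquad\dot Q[u]=-\Lambda(\alpha)\big(f_\infty(0)^2+o(1)\big).\label{c2}
\end{gather}
\end{prop}

\begin{proof}
For any fixed cut-off $\chi$, the quantity $Q[\chi u]=\iint\chi^2u\,Qu+\|u\nabla\chi\|^2$ is bounded. So Lemma~\ref{smooth}(b) applies to $\chi u$ whenever $\chi$ vanishes near the origin.

Choose $\chi_1,\chi_2\in C^2$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ is supported in $(-\delta,\delta)^2$, equals $1$ near the origin, and is constant along the normals near the rest of $\Gamma$. Then
\begin{equation}\label{cut}
Q^\delta(\chi_1u)=\chi_1Qu-2\nabla\chi_1\cdot\nabla u-u\Delta\chi_1
\end{equation}
is bounded in $L^2$, and Lemma~\ref{thr} applies to $\chi_1u$. Since $|v|_0\lesssim Xh$, the integral of $(\chi_1u)^2$ over $\{x<\varepsilon\}$ is $\cO(\varepsilon)+o(1)$. So no mass concentrates at the origin. Lemma~\ref{smooth}(b) and a diagonal argument give $f_\infty$ with $\|u-U_\alpha f_\infty\|\to0$. Testing $Qu$ with the functions of Lemma~\ref{smooth}(c) shows that $f_\infty\in\cD(P)$ and completes \eqref{c1}.

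Let $s_\pm(x)$ be the arc length parameter of $(x,g_\pm(x))$. Comparing the transverse profiles in $U_\alpha$ and in $\Psi_\pm$, we see that $f_\pm\to\sqrt{J_\pm}\,f_\infty\circ s_\pm$ in $L^2_{\rm loc}(0,\varepsilon)$ for small $\varepsilon$. Hence the limit functions of $f$ and $d$ have boundary values at $0^+$ equal to
\[
\frac{f_\infty(0)+f_\infty(\ell)}{\sqrt2}\qquad\text{and}\qquad\pm\frac{f_\infty(0)-f_\infty(\ell)}{\sqrt2}.
\]
The second value is zero, because $\int X^{-1-\eta}d^2\le\int X^{1-\eta}h^2$ is bounded. So $f_\infty(0)=f_\infty(\ell)$ and $\pi c^2=2f_\infty(0)^2$.

Finally, $\dot Q[u]=\dot Q[\chi_1u]+\dot Q[\chi_2u]$, and the last term is bounded by Lemma~\ref{smooth}(b). Thus \eqref{c2} follows from Lemma~\ref{thr}.
\end{proof}

\begin{lemma}\label{lim}
Put $\cR=(Q-i)^{-1}$. Every sequence $\alpha\to\infty$ has a subsequence along which $\|\cR-U_\alpha(P_\beta-i)^{-1}U_\alpha^*\|\to0$ for some $\beta\in\RR\cup\{\infty\}$.
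\end{lemma}

\begin{proof}
Apply Proposition~\ref{comp} to the real and imaginary parts of $\cR F_\alpha$ and $\cR^*F_\alpha$, for arbitrary bounded $F_\alpha$. With $T_\alpha=U_\alpha^*\cR U_\alpha$, this gives $\|\cR-U_\alpha T_\alpha U_\alpha^*\|\to0$. It also shows that $T_\alpha$ and $T^*_\alpha$ map bounded sequences to precompact ones. Hence, for finite rank orthogonal projectors $\Pi_j$ increasing to the identity,
\[
\lim_{j\to\infty}\limsup_{\alpha\to\infty}\|T_\alpha-\Pi_jT_\alpha\Pi_j\|=0 .
\]
So a subsequence of $T_\alpha$ converges in norm to some $T$.

By Proposition~\ref{comp}, $(P-i)T=1$, and $f(0)=f(\ell)$ on the range of $T$. The identities $\cR-\cR^*=2i\cR\cR^*=2i\cR^*\cR$ pass to $T$, so $1+2iT$ is unitary. As $T$ is injective, $1+2iT$ is the Cayley transform of a self-adjoint operator, and $T$ is the resolvent of this operator at $i$. The operator is a restriction of $P$, and (P1) applies.
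\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

\emph{Step 1: the speed of the eigenvalues.} The functions $\lambda_n(\alpha)$ are continuous. Below the essential spectrum they are piecewise analytic, and their one-sided derivatives equal $\dot Q[u]$ for suitable normalized eigenfunctions $u$ \cite[Chapter VII]{Kato}.

Suppose that $\lambda_n(\alpha)\to\lambda<e_\infty$, where $n$ may vary. Then Proposition~\ref{comp} gives $f_\infty=\pm f_\lambda/\|f_\lambda\|$, so $f_\infty(0)^2=1/M'(\lambda)$ by (P2). By \eqref{c2}, uniformly in $n$,
\begin{equation}\label{speed}
\frac{\mathrm d}{\mathrm d\alpha}M\big(\lambda_n(\alpha)\big)=-\Lambda(\alpha)\big(1+o(1)\big),\qquad\sin\Theta(\alpha)=o(1),
\end{equation}
as long as $\lambda_n(\alpha)$ stays in a compact subset of $(-\infty,e_\infty)$. In particular, for large $\alpha$ a fixed level below $e_\infty$ can only be crossed downwards.

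\emph{Step 2: definition of $\alpha_k$.} For large $k$ define $a_k$ by $\Theta(a_k)=\pi(k-\frac12)$, so that $k(\alpha)=k$ on $[a_k,a_{k+1})$. We claim that
\begin{equation}\label{ends}
\liminf_{k\to\infty}\lambda_k(a_k)\ge e_\infty,\qquad\lim_{k\to\infty}\ \sup_{\alpha\ge a_{k+1}}\lambda_k(\alpha)=-\infty .
\end{equation}

If $\lambda_k(a_k)<-C_0$, then Theorem~\ref{thm1} and the monotonicity of $S_\alpha$ and $\vartheta$ give $\Theta(a_k)\ge\pi k-o(1)$, which is false. So $\lambda_k(a_k)$ is bounded below. It has no limit point below $e_\infty$, by the second relation in \eqref{speed}. This proves the first claim.

If $\lambda_k(\alpha)$ is bounded below along a sequence, then Lemmas~\ref{loc} and \ref{count}(a) and \eqref{act} give $\Theta(\alpha)\le\pi k+\vartheta(\frac12)+o(1)$. As $\vartheta(\frac12)<\frac\pi2$, this excludes $\alpha\ge a_{k+1}$ and proves the second claim.

By \eqref{ends} and Step 1, for large $k$ there is exactly one $\alpha_k\in(a_k,a_{k+1})$ with
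\begin{equation}\label{defak}
E_k(H_{\alpha_k})+\tfrac14\alpha_k^2=E_1(P_0).
\end{equation}
By \eqref{speed}, $\Theta(\alpha_k)=\pi k+o(1)$.

\emph{Step 3: identification of the limit.} Let $\alpha\to\infty$ and $k=k(\alpha)$. We may assume that $\beta(\alpha)\to\beta\in[-\infty,+\infty]$, and that the convergence of Lemma~\ref{lim} holds with some $P_{\tilde\beta}$. By \eqref{ends}, and since levels are crossed only downwards,
\begin{equation}\label{nb}
\lambda_{k-1}(\alpha)\to-\infty,\qquad\liminf\lambda_{k+1}(\alpha)\ge e_\infty.
\end{equation}
Now integrate \eqref{speed} starting from $\alpha_k$, where $M(\lambda_k)=0$. Since $\Lambda/\Lambda(\alpha_k)\to1$ uniformly on $[a_k,a_{k+1}]$, we get
\[
M\Big(\lambda_k\big(\alpha_k-t/\Lambda(\alpha_k)\big)\Big)\to t\quad\text{locally uniformly in }t\in\RR.
\]
Thus $\lambda_k(\alpha)\to M^{-1}(\beta)$ if $\beta$ is finite. Using the downward crossing once more, $\lambda_k(\alpha)\to-\infty$ if $\beta=-\infty$, and $\liminf\lambda_k(\alpha)\ge e_\infty$ if $\beta=+\infty$.

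The convergence in Lemma~\ref{lim} implies the convergence of the spectra on bounded sets, with multiplicities. So the spectrum of $P_{\tilde\beta}$ below $e_\infty$ is $\{M^{-1}(\beta)\}$ for finite $\beta$, and is empty for $\beta=\pm\infty$. By (P2), $\tilde\beta=\beta$ on the circle $\RR\cup\{\infty\}$. With (P1), this proves \eqref{nrc}.

By \eqref{nb}, the lowest eigenvalue of $Q$ that does not tend to $-\infty$ is $\lambda_k$ if $\beta>-\infty$, and $\lambda_{k+1}$ if $\beta=-\infty$. With (P3), this gives \eqref{eig} and completes the proof.\qed

\subsection{Several cusps}\label{ssmany}

Let now $\Gamma$ be a Jordan curve which is $C^4$-smooth except for finitely many cusps, each of the form \eqref{cusp} in suitable Cartesian coordinates and with its own $a$ and $p$. For the $j$th cusp, choose a Jordan curve $\Gamma_j$ which coincides with $\Gamma$ near that cusp and has no other singularity. Let $\beta_j(\alpha)$ be given by Theorem~\ref{thm2} for $\Gamma_j$.

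\begin{corol}
The convergence \eqref{nrc} holds for $\Gamma$, with $P_{\beta(\alpha)}$ replaced by the operator $-\mathrm{d}^2/\mathrm{d}s^2-\frac14\gamma^2$ on $\Gamma$ having the $\delta$-coupling $\beta_j(\alpha)$ at the $j$th cusp.
\end{corol}

\begin{proof}
The proofs of \eqref{c1} and of the continuity of $f_\infty$ are local. So, as in Lemma~\ref{lim}, along a subsequence $Q$ converges to a self-adjoint restriction $\tilde P$ of the maximal operator on $\Gamma$. We may also assume that $\beta_j(\alpha)\to\beta_j\in\RR\cup\{\infty\}$ for each $j$.

Let $f$ be in the domain of the operator $P_{\beta_j}$ on $\Gamma_j$. By Theorem~\ref{thm2} for $\Gamma_j$, the function $u=\cR U_\alpha(P_{\beta_j}-i)f$ satisfies $\|u-U_\alpha f\|\to0$. Let $\chi_1$ be as in \eqref{cut}, supported where $\Gamma$ and $\Gamma_j$ coincide. Then $Q(\chi_1u)$ is bounded also for the operator $Q$ associated with $\Gamma$. Passing to the limit in $\chi_1u=\cR(Q-i)(\chi_1u)$ gives $\chi_1f\in\cD(\tilde P)$.

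These functions, together with the domain of the minimal operator, span the domain of the operator with the couplings $\beta_j$. That operator is self-adjoint, so it equals $\tilde P$. Its resolvent depends continuously on the $\beta_j$, which proves the claim.
\end{proof}

\end{document}
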